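\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rn}{\mathcal{R}_n}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\htn}{\hat\theta_n}
\newcommand{\ts}{\theta^\star}
\newcommand{\Ss}{\Sigma^\star}
\newcommand{\HL}{\mathbf{(H_{Lip})}}
\newcommand{\HM}{\mathbf{(H_{4})}}
\newcommand{\HS}{\mathbf{(H_{sm})}}

\title{Sharp second-order bounds for the Ruppert-Polyak averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

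\begin{abstract}
We determine the second-order term of the mean-squared error of averaged stochastic gradient descent, beyond the Cramer-Rao term $\Tr(\Ss)/n$. Gadat and Panloup bounded it by $n^{-5/4}$, with steps of size $n^{-3/4}$. Under their assumptions and a fourth moment bound on the noise, we prove that it is $O(n^{-4/3})$ with steps of size $n^{-2/3}$. Without the moment bound, this is false. For smooth problems we give the exact second-order expansion for all steps $\gamma n^{-\beta}$, $\beta\in(0,1)$. When the number of iterations is known, steps that decrease and then increase again reduce the term to $O(n^{-3/2})$, with an explicit optimal constant. Lower bounds valid for arbitrary bounded deterministic steps show that the exponents $4/3$ and $3/2$ cannot be improved. Finally, an extrapolation between two averages reaches $O(n^{-5/3})$. The upper bounds do not require convexity.
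\end{abstract}

\section{Introduction}

\subsection{Averaged stochastic gradient descent}

Consider a function $f\in\mathcal C^2(\R^d,\R)$ with a minimizer $\ts$. Starting from a deterministic point $\theta_0$, the stochastic gradient descent with deterministic steps $(\gamma_k)$ and its Ruppert-Polyak average \cite{Rup,PJ} are
\begin{equation}\label{eq:sgd}
\theta_k=\theta_{k-1}-\gamma_k\nabla f(\theta_{k-1})+\gamma_k\Delta M_k,
\qquad \htn=\frac1n\sum_{k=1}^n\theta_k,
\end{equation}
where the $\Delta M_k$ are martingale increments for a filtration $(\F_k)$. The main example is the Robbins-Monro algorithm \cite{RM}. There, $\nabla f(\theta)=\E[\Lambda(\theta,Z)]$ and $\Delta M_k=\nabla f(\theta_{k-1})-\Lambda(\theta_{k-1},Z_k)$, where the $Z_k$ are independent copies of $Z$.

Write $H=D^2f(\ts)$ and let $S^\star$ be the covariance of the noise at $\ts$. Polyak and Juditsky \cite{PJ} proved that $\sqrt n(\htn-\ts)$ is asymptotically Gaussian, with the Cramer-Rao covariance $\Ss=H^{-1}S^\star H^{-1}$. This limit is the same for a wide range of steps, so it does not tell us which steps to use. That is decided by the second-order term
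\[
\Rn:=\E|\htn-\ts|^2-\frac{\Tr(\Ss)}{n}.
\]
Our aim is to find the size of $\Rn$ and the steps that minimize it.

\subsection{Known second-order bounds}

The reference result is due to Gadat and Panloup \cite{GP17,GP23}. Their framework is the following.

\medskip\noindent\textbf{Assumption $\HL$ - Lipschitz problem.}
\textit{The matrix $H$ is positive-definite, $D^2f$ is Lipschitz continuous, and $\E[\Delta M_k\Delta M_k^T\,|\,\F_{k-1}]=S(\theta_{k-1})$ for a Lipschitz continuous function $S$. We set $S^\star=S(\ts)$.}

\begin{defi}[$(L^p,\sqrt{\gamma_n})$-consistency, \cite{GP17}]
The algorithm is $(L^p,\sqrt{\gamma_n})$-consistent if there is a constant $C$ such that $\E|\theta_k-\ts|^p\le C\gamma_k^{p/2}$ for all $k\ge1$.
\end{defi}

\begin{thm}[{\cite[Theorem 2]{GP17}}]\label{thm:GP}
Let $\gamma_k=\gamma k^{-\beta}$ with $\beta\in(1/2,1)$. Under $\HL$ and $(L^4,\sqrt{\gamma_n})$-consistency,
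\[
\Rn\le Cn^{-r_\beta},\qquad r_\beta=\left(\beta+\tfrac12\right)\wedge(2-\beta).
\]
\end{thm}

The Lipschitz continuity of $D^2f$ is not listed in their statement, but it is used in their proof. The best exponent is $r_{3/4}=5/4$, which improved on the exponent $7/6$ of \cite{BM}. Remark 2.2 of \cite{GP17} reaches $4/3$ in the special case $D^3f(\ts)=0$. For $\beta\in(0,1)$, Lauand and Meyn \cite{LM} bound the mean-squared error by $C\max(\gamma_n^2,1/n)$.

Two sources of error have since been identified. The first is a correction of order $n^{\beta-2}$ to the covariance of the linearized average, computed in \cite{BMNS} (see also the references there). The second is a bias of order $n^{-\beta}$ caused by $D^3f$, computed for constant steps in \cite{DDB}. Belomestny, Naumov and Samsonov \cite{BNS} and Zhang and Xie \cite{ZX} show on scalar examples that these two effects limit the rate of Gaussian approximation. For that criterion, $\beta=3/4$ is optimal.

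Other algorithms have also been proposed, for strongly convex $f$. Li, Mou, Wainwright and Jordan \cite{LMWJ} obtain a higher-order term of order $n^{-3/2}$ in the risk of ROOT-SGD, a variance-reduced method that evaluates two gradients per observation. Sheshukova et al.\ \cite{SBD} use Richardson-Romberg extrapolation with constant steps tuned to $n$, and obtain a second-order term $n^{-3/4}$ in the \emph{root} mean-squared error.

\subsection{Main results}

\subsubsection{Notations and assumptions}

We write $|\cdot|$ for Euclidean norms, $\|\cdot\|$ for operator norms and $\|\cdot\|_p$ for $L^p$ norms. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on the problem and on the parameters of the steps, but not on $n$ or on other time indices. We do not track their dependence on $d$. When the steps $\gamma_1,\dots,\gamma_n$ depend on the horizon $n$, each assumption is understood for $k\le n$, with constants independent of $n$.

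\medskip\noindent\textbf{Assumption $\HM$ - Moments of the noise.}
\textit{$\E|\Delta M_k|^4\lesssim1$.}

\medskip\noindent\textbf{Assumption $\HS$ - Smooth problem.}
\textit{In a neighborhood of $\ts$, $f$ is $\mathcal C^5$ and $S$ is $\mathcal C^2$. The algorithm is $(L^8,\sqrt{\gamma_n})$-consistent.}

\medskip
Under $\HS$, we define a matrix $C^\star$ and a vector $b$ by
\[
HC^\star+C^\star H=S^\star,\qquad (Hb)_i=\frac12\sum_{j,l}\partial^3_{ijl}f(\ts)\,C^\star_{jl}.
\]
Up to its sign, $b$ is the bias coefficient found in \cite{DDB} for constant steps.

\subsubsection{Polynomial steps}

\begin{thm}[Sharp second-order term]\label{thm:poly}
Let $\gamma_k=\gamma k^{-\beta}$ with $\gamma>0$ and $\beta\in(0,1)$. Assume $\HL$, $\HM$ and $(L^4,\sqrt{\gamma_n})$-consistency, and set $s_\beta=2\beta\wedge(2-\beta)$.
\begin{itemize}
\item[$i)$] For all $n\ge1$, $|\Rn|\lesssim n^{-s_\beta}$. In particular, for $\beta=2/3$,
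\[
\forall n\ge1\qquad \E|\htn-\ts|^2\le\frac{\Tr(\Ss)}{n}+Cn^{-4/3}.
\]
\item[$ii)$] If $\HS$ also holds, then
\[
\Rn=\frac{\Tr(H^{-1}\Ss)}{2\gamma}\,n^{\beta-2}+\frac{\gamma^2|b|^2}{(1-\beta)^2}\,n^{-2\beta}+o(n^{-s_\beta}).
\]
\end{itemize}
\end{thm}

We make two comments on this result.

\smallskip
$\bullet$ We have $s_\beta>r_\beta$ for $1/2<\beta<3/4$. When $b\neq0$, both coefficients in $ii)$ are positive, so $s_\beta$ is the exact exponent for every $\beta$. The average is then first-order optimal if and only if $\beta>1/2$. The best polynomial steps are given by $\beta=2/3$ and $\gamma^3=\Tr(H^{-1}\Ss)/(36|b|^2)$.

\smallskip
$\bullet$ The exponent $\beta+1/2$ of Theorem \ref{thm:GP} comes from the Cauchy-Schwarz inequality, applied to a martingale of size $n^{-1/2}$ and a nonlinear term of size $n^{-\beta}$. We show that the nonlinear term is close to deterministic, so that their covariance is much smaller.

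\subsubsection{Steps adapted to a known horizon}

The term $n^{\beta-2}$ is a boundary effect. The last $1/\gamma_n$ observations arrive too late to receive their full weight in $\htn$. If $n$ is known, we can correct this by increasing the steps toward the end of the run.

For $\beta\in(1/2,1)$, a \emph{$\beta$-profile} is a locally Lipschitz function $\varphi$ on $(0,1)$ such that $\varphi(t)\asymp(t(1-t))^\beta$ and $|\varphi'(t)|\lesssim(t(1-t))^{\beta-1}$ almost everywhere. The associated steps are
\begin{equation}\label{eq:profile}
\gamma_k=\frac1{\bar n^{\beta}\varphi(k/\bar n)},\qquad 1\le k\le n,\qquad \bar n=n+\lceil\sqrt n\,\rceil.
\end{equation}
The simplest example is $\gamma_k=\gamma\big(\frac1k+\frac1{\bar n-k}\big)^\beta$, which requires no knowledge of $f$.

\begin{thm}[U-shaped steps]\label{thm:U}
Consider the steps \eqref{eq:profile}. Assume $\HL$, $\HM$ and $(L^4,\sqrt{\gamma_n})$-consistency.
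\begin{itemize}
\item[$i)$] If $\beta=4/5$, then $|\Rn|\lesssim n^{-7/5}$.
\item[$ii)$] If $\beta=3/4$ and $\HS$ holds, then $|\Rn|\lesssim n^{-3/2}$. More precisely,
\[
\lim_{n\to\infty} n^{3/2}\Rn=J(\varphi):=\Tr(H^{-2}\Ss)\int_0^1\varphi'^2+|b|^2\Big(\int_0^1\frac1\varphi\Big)^2 .
\]
The infimum of $J$ over $3/4$-profiles is $J^\star:=4\pi|b|\sqrt{\Tr(H^{-2}\Ss)}$.
\end{itemize}
\end{thm}

The infimum is approached when the graph of $\varphi$ tends to a rescaled arch of a cycloid.

\subsubsection{Lower bounds for arbitrary steps}

The next result shows that the three exponents $4/3$, $7/5$ and $3/2$ are optimal, and so is the factor $4\pi$. The steps are not assumed to be monotone or slowly varying.

\begin{thm}[Optimality]\label{thm:low}
There are two strongly convex Robbins-Monro problems (A) and (B) on $\R^2$ with the following properties. For the steps of Theorems \ref{thm:poly} and \ref{thm:U}, both satisfy $\HL$, $\HM$ and $(L^p,\sqrt{\gamma_n})$-consistency for all $p$, and (A) satisfies $\HS$. Moreover:
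\begin{itemize}
\item[$i)$] For (A), there is $c>0$ such that every sequence $(\gamma_k)_{k\ge1}$ in $[0,1/2]$ gives
\[
\limsup_{n\to\infty}n^{4/3}\Rn\ge c.
\]
\item[$ii)$] For (A), $\displaystyle\lim_{n\to\infty}\ \inf_{\gamma_1,\dots,\gamma_n\in[0,1/2]}n^{3/2}\Rn=J^\star>0$.
\item[$iii)$] For (B), $\displaystyle\liminf_{n\to\infty}\ \inf_{\gamma_1,\dots,\gamma_n\in[0,1/2]}n^{7/5}\Rn>0$.
\end{itemize}
\end{thm}

By rescaling $f$ and the noise, $1/2$ can be replaced by any other bound. In $i)$, we obtain the optimal exponent but do not identify the best constant.

\subsubsection{Beyond $n^{-3/2}$ by extrapolation}

To go below $n^{-3/2}$, the estimator has to change. We combine U-shaped steps with the Richardson-Romberg extrapolation used for constant steps in \cite{DDB,SBD}.

\begin{thm}[Extrapolated average]\label{thm:RR}
Let $(\theta_k)$ and $(\theta'_k)$ be Robbins-Monro algorithms driven by the same $(Z_k)$, with steps $\gamma_k$ and $2\gamma_k$, where $\gamma_k$ is given by \eqref{eq:profile} with $\beta=2/3$. Assume that both satisfy $\HL$, $\HM$ and $\HS$, and that $\E|\Lambda(\theta,Z)-\Lambda(\theta',Z)|^2\lesssim|\theta-\theta'|^2$. Then
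\[
\Big|\,\E|2\htn-\htn'-\ts|^2-\frac{\Tr(\Ss)}n\Big|\lesssim n^{-5/3}.
\]
\end{thm}

This estimator uses two gradients per observation, like those of \cite{LMWJ,SBD}, and has a smaller second-order bound. When $\Ss\ne0$, Theorems \ref{thm:poly}, \ref{thm:U} and \ref{thm:RR} give second-order terms $n^{-5/6}$, $n^{-1}$ and $n^{-7/6}$ in the root mean-squared error. We do not claim that $5/3$ is optimal.

\subsection{Comments on Assumption $\HM$ and on consistency}

Assumption $\HM$ is the only hypothesis of Theorem \ref{thm:poly} $i)$ that is absent from Theorem \ref{thm:GP}. The sufficient conditions for $(L^4,\sqrt{\gamma_n})$-consistency in \cite{GP17}, under strong convexity or a Kurdyka-\L ojasiewicz inequality, already contain moment bounds that imply $\HM$. Hence Theorem \ref{thm:poly} $i)$ improves Corollaries 1.1 and 1.2 of \cite{GP17} with no new hypothesis. In the general statement, $\HM$ cannot be dropped.

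\begin{prop}\label{prop:counter}
Let $\gamma_k=k^{-\beta}$ with $\beta\in(1/2,1)$. There is a strongly convex Robbins-Monro problem on $\R$ that satisfies $\HL$, is $(L^p,\sqrt{\gamma_n})$-consistent for all $p$, and has $\Rn\gtrsim n^{-r_\beta}$ for large $n$.
\end{prop}

The consistency results of \cite{GP17} are stated for non-increasing steps. Their Lyapunov method also works for U-shaped steps, and we record two simple cases.

\begin{prop}\label{prop:cons}
Let $p\ge4$, and let the steps be polynomial or given by \eqref{eq:profile}. Assume that, for some $m>0$, one of the following conditions holds for all $\theta$ and $k$:
\begin{itemize}
\item[$a)$] $\langle\nabla f(\theta),\theta-\ts\rangle\ge m|\theta-\ts|^2$, $|\nabla f(\theta)|\lesssim|\theta-\ts|$ and $\E[|\Delta M_k|^p|\F_{k-1}]\lesssim1+|\theta_{k-1}|^p$;
\item[$b)$] $\langle\nabla f(\theta),\theta-\ts\rangle\ge m(|\theta-\ts|\wedge|\theta-\ts|^2)$ and $|\nabla f(\theta)|+|\Delta M_k|\lesssim1$.
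\end{itemize}
Then the algorithm is $(L^p,\sqrt{\gamma_n})$-consistent and $\HM$ holds.
\end{prop}

\subsection{Applications}

The first inequality of $b)$ holds for every convex $f$ with $H$ positive-definite. This covers the two examples without strong convexity that are treated in \cite{GP17}.

\smallskip
$\bullet$ \textbf{On-line logistic regression.} Assume that the design $X$ is bounded and $\E[XX^T]$ is invertible. The stochastic gradient is then bounded and smooth in $\theta$, with bounded derivatives. Theorems \ref{thm:poly}, \ref{thm:U} and \ref{thm:RR} all apply.

\smallskip
$\bullet$ \textbf{Recursive quantile estimation.} Here $\Lambda(\theta,Z)=\mathbf 1_{Z\le\theta}-\alpha$, and $\ts=q$ is the $\alpha$-quantile of $Z$. If $Z$ has a Lipschitz density $\nu$ with $\nu(q)>0$, part $i)$ of Theorems \ref{thm:poly} and \ref{thm:U} applies. If $\nu$ is also $\mathcal C^3$ near $q$, so does part $ii)$. For $\gamma_k=\gamma k^{-2/3}$, we get
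\[
\E|\htn-q|^2=\frac{\alpha(1-\alpha)}{\nu(q)^2\,n}+\Big(\frac{\alpha(1-\alpha)}{2\gamma\nu(q)^3}+\frac{9\gamma^2\alpha^2(1-\alpha)^2\nu'(q)^2}{16\nu(q)^4}+o(1)\Big)n^{-4/3}.
\]

\subsection{Organization of the paper}

Section \ref{sec:up} proves an expansion of $\Rn$ for slowly varying steps, and deduces Theorems \ref{thm:poly}, \ref{thm:U} and \ref{thm:RR}. Section \ref{sec:low} proves Theorem \ref{thm:low}. Section \ref{sec:cons} proves the two propositions above. Three deterministic lemmas are in the appendix. From now on, we take $\ts=0$ and write $\xi_k=\Delta M_k$.

\section{Upper bounds and expansions (Theorems \ref{thm:poly}, \ref{thm:U} and \ref{thm:RR})}\label{sec:up}

\subsection{Regular steps and linearization}

Set $\gamma_0=1$, $\rho_k=1/\gamma_k$, $\dot\rho_k=\rho_k-\rho_{k-1}$ and $\Gamma_k=\gamma_1+\dots+\gamma_k$. We call the steps \emph{regular} if there is a non-increasing sequence $\eta_k\to0$, independent of $n$, such that
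\begin{equation}\label{eq:reg}
\gamma_k+|\dot\rho_k|\le\eta_k,\qquad 1\le k\le n.
\end{equation}
In that case $\gamma_{k-1}\asymp\gamma_k$ and $\gamma_k\gtrsim1/k$. Moreover $\rho_n\to\infty$, $\Gamma_n\to\infty$, and
\[
1\lesssim\ell_n:=\sum_{k=1}^n\gamma_k\big(|\dot\rho_k|+\sqrt{\gamma_k}\big)=o(\Gamma_n).
\]
Polynomial steps are regular. So are the steps \eqref{eq:profile}, because
\begin{equation}\label{eq:Usize}
\gamma_k\asymp\underline k^{-\beta}\quad\text{and}\quad|\dot\rho_k|\lesssim\underline k^{\beta-1},\qquad\text{where }\underline k:=k\wedge(\bar n-k)\ge\sqrt k .
\end{equation}

Let $P_{j,k}=\prod_{i=j+1}^k(I-\gamma_iH)$ for $0\le j\le k\le n$. For regular steps and each fixed $a\in\R$, Lemma \ref{lem:kernel} gives
\begin{equation}\label{eq:kernel}
\|P_{j,k}\|\gamma_j^a\lesssim\gamma_k^a,\qquad
\sum_{j=1}^k\|P_{j,k}\|\gamma_j^{1+a}\lesssim\gamma_k^a,\qquad
\sum_{k=j}^n\|P_{j,k}\|\gamma_k^{1+a}\lesssim\gamma_j^a .
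\end{equation}
Put $\delta(\theta)=\nabla f(\theta)-H\theta$, so that $|\delta(\theta)|\lesssim|\theta|^2$. Iterating \eqref{eq:sgd} yields
\begin{equation}\label{eq:duhamel}
\theta_k=P_{0,k}\theta_0+\sum_{j=1}^k\gamma_jP_{j,k}\big(\xi_j-\delta(\theta_{j-1})\big).
\end{equation}
As in \cite{PJ}, we sum over $k$. With $V_k=\sum_{j=k}^nP_{k,j}$ and $W_k=\gamma_kV_k$, we obtain
\begin{equation}\label{eq:dec}
n\htn=(V_0-I)\theta_0+N_n-D_n,\qquad N_k=\sum_{j=1}^kW_j\xi_j,\qquad D_n=\sum_{k=1}^nW_k\delta(\theta_{k-1}).
\end{equation}

On an eigenvector of $H$ with eigenvalue $h$, the matrices $V_k$ and $W_k$ act as scalars $v_k$ and $w_k$. We have $v_n=1$ and $v_{k-1}=1+(1-h\gamma_k)v_k$. Hence, for arbitrary steps,
\begin{equation}\label{eq:e}
e_k:=hw_k-1=v_k-v_{k-1}\qquad\text{and}\qquad h^2\sum_{k=1}^nw_k^2=n-2(v_0-1)+|e|^2,
\end{equation}
where $e=(e_1,\dots,e_n)$. Fix an orthonormal eigenbasis of $H$ with eigenvalues $h_1,\dots,h_d$, and let $e^{(i)}$ be the vector associated with $h_i$. Writing $\Ss$ in this basis, we define
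\[
\En=\sum_{i=1}^d\Ss_{ii}\,|e^{(i)}|^2 .
\]

\begin{prop}\label{prop:main}
Assume that the steps are regular, and that $\HL$, $\HM$ and $(L^4,\sqrt{\gamma_n})$-consistency hold.
\begin{itemize}
\item[$i)$] We have
\[
n^2\Rn=\En+O\Big(\Gamma_n^2+\sum_{k=1}^n\big(\sqrt{\gamma_k}+\sqrt k\,\gamma_k^{4/3}\big)\Big).
\]
\item[$ii)$] Under $\HS$, the vector $Y_n=n\htn+\Gamma_nb$ satisfies
\begin{align}
\E|Y_n-N_n|^2&\lesssim\Gamma_n+\ell_n^2,\label{eq:Y1}\\
\E|Y_n|^2&=n\Tr(\Ss)+\En+O\Big(\Gamma_n+\ell_n^2+\sum_{k=1}^n\sqrt k\,\gamma_k^2\Big),\label{eq:Y2}
\end{align}
and
\begin{equation}\label{eq:Y3}
n^2\Rn=\En+\big(|b|^2+o(1)\big)\Gamma_n^2+O\Big(\sum_{k=1}^n\sqrt k\,\gamma_k^2\Big).
\end{equation}
\end{itemize}
\end{prop}

\subsection{Control of the nonlinear term}

In this subsection we work under the assumptions of Proposition \ref{prop:main}. We shall use the bounds
\begin{equation}\label{eq:basic}
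\|V_0\|+\|W_k\|\lesssim1,\qquad\|N_k\|_4\lesssim\sqrt k,\qquad|\E\theta_k|\lesssim\gamma_k,\qquad\|D_n\|_2\lesssim\Gamma_n.
\end{equation}
The first follows from \eqref{eq:kernel} with $a=-1$. The second follows from the Burkholder inequality and $\HM$. The last two follow from \eqref{eq:kernel}, \eqref{eq:duhamel} and $\|\delta(\theta_k)\|_2\lesssim\gamma_k$.

The main point is to estimate the covariance of $N_k$ and $\delta(\theta_k)$, for which the Cauchy-Schwarz inequality only gives $\sqrt k\,\gamma_k$.

\begin{lemma}\label{lem:lind}
For $1\le k\le n$, we have $|\E[N_k\otimes\delta(\theta_k)]|\lesssim\sqrt{\gamma_k}+\sqrt k\,\gamma_k^{4/3}$.
\end{lemma}

\begin{proof}
We use Lindeberg's replacement method. Fix $k$ and a coordinate $g$ of $\delta$. The gradient $\nabla g$ is Lipschitz and vanishes at $0$.

\smallskip\noindent\textbf{Step 1: Smoothing.}
Let $\varepsilon=\gamma_k^{2/3}$. Take independent vectors $\zeta_0\sim\mathcal N(0,I)$ and $\zeta_1,\dots,\zeta_k\sim\mathcal N(0,S^\star)$. For $0\le j\le k$, set
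\[
u_j(x)=\E\,g\Big(P_{j,k}x+\sum_{i=j+1}^k\gamma_iP_{i,k}\zeta_i+\varepsilon\zeta_0\Big).
\]
Since $\nabla g$ is Lipschitz, its Gaussian mollification satisfies $|u_k-g|\lesssim\varepsilon^2$, $\|D^2u_k\|\lesssim1$ and $\|D^3u_k\|\lesssim1/\varepsilon$, uniformly on $\R^d$. By \eqref{eq:kernel}, the Gaussian vector in the definition of $u_j$ has $L^2$ norm $O(\sqrt{\gamma_k})$, and $\|P_{j,k}\|\lesssim1$. Therefore
\begin{equation}\label{eq:uj}
|\nabla u_j(x)|\lesssim\|P_{j,k}\|(|x|+\sqrt{\gamma_k}),\qquad\|D^2u_j\|\lesssim\|P_{j,k}\|,\qquad\|D^3u_j\|\lesssim\|P_{j,k}\|/\varepsilon.
\end{equation}

\noindent\textbf{Step 2: One replacement.}
Let $x_j=(I-\gamma_jH)\theta_{j-1}$ and $z_j=x_j+\gamma_j\xi_j$, so that $\theta_j=z_j-\gamma_j\delta(\theta_{j-1})$. These three vectors are $O(\sqrt{\gamma_j})$ in $L^4$. By construction, $u_{j-1}(\theta_{j-1})$ is the average of $u_j(x_j+\gamma_j\zeta_j)$ over $\zeta_j$. We expand this average and $u_j(z_j)$ to second order at $x_j$. This gives $u_j(\theta_j)-u_{j-1}(\theta_{j-1})=X_j+R_j$, where
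\[
X_j=\gamma_j\langle\nabla u_j(x_j),\xi_j\rangle+\frac{\gamma_j^2}2\Tr\Big(D^2u_j(x_j)\big(\xi_j\xi_j^T-S(\theta_{j-1})\big)\Big)
\]
is a martingale increment and, by \eqref{eq:uj},
\[
|R_j|\lesssim\|P_{j,k}\|\Big(\gamma_j|\theta_{j-1}|^2\big(|\theta_j|+|z_j|+\sqrt{\gamma_k}\big)+\gamma_j^2|\theta_{j-1}|+\frac{\gamma_j^3}{\varepsilon}(1+|\xi_j|^3)\Big).
\]
The three terms come from $u_j(\theta_j)-u_j(z_j)$, from $S(\theta_{j-1})-S^\star$, and from the Taylor remainders. The H\"older inequality, $\HM$ and \eqref{eq:kernel} give
\begin{align*}
\sum_{j=1}^k\|X_j\|_2&\lesssim\sum_{j=1}^k\|P_{j,k}\|\gamma_j(\sqrt{\gamma_j}+\sqrt{\gamma_k})\lesssim\sqrt{\gamma_k},\\
\sum_{j=1}^k\|R_j\|_{4/3}&\lesssim\sum_{j=1}^k\|P_{j,k}\|\Big(\gamma_j^2(\sqrt{\gamma_j}+\sqrt{\gamma_k})+\frac{\gamma_j^3}\varepsilon\Big)\lesssim\gamma_k^{3/2}+\frac{\gamma_k^2}\varepsilon .
\end{align*}

\noindent\textbf{Step 3: Covariance.}
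Summing over $j$, we get $g(\theta_k)=u_0(\theta_0)+\sum_{j\le k}X_j+R$ with
\[
\|R\|_{4/3}\lesssim\varepsilon^2+\gamma_k^{3/2}+\gamma_k^2/\varepsilon\lesssim\gamma_k^{4/3}.
\]
The number $u_0(\theta_0)$ is deterministic and $\E N_k=0$. By orthogonality of martingale increments,
\[
\E[N_kg(\theta_k)]=\sum_{j=1}^kW_j\E[\xi_jX_j]+\E[N_kR].
\]
The conclusion follows from \eqref{eq:basic} and the H\"older inequality.
\end{proof}

\begin{lemma}\label{lem:smooth}
Under $\HS$, we have $|\E[N_k\otimes\delta(\theta_k)]|\lesssim\gamma_k+\sqrt k\,\gamma_k^2$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Let $q_2$ and $q_3$ be the homogeneous Taylor polynomials of $\delta$ at $0$ of degrees $2$ and $3$. Local smoothness and the global bounds given by $\HL$ show that, on all of $\R^d$,
\begin{equation}\label{eq:taylor}
\delta=q_2+O(|\theta|^3)=q_2+q_3+O(|\theta|^4),\qquad S(\theta)=S^\star+DS(0)\theta+O(|\theta|^2).
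\end{equation}
Set $c_k^{(r)}=\E[N_k\otimes\theta_k^{\otimes r}]$. Since $\E[|N_k||\theta_k|^4]\lesssim\sqrt k\gamma_k^2$, it suffices to bound $c_k^{(2)}$ and $c_k^{(3)}$. We split $N_k=N_{k-1}+W_k\xi_k$.

Write $\theta=\theta_{k-1}$, $x=(I-\gamma_kH)\theta$ and $\bar x=x-\gamma_k\delta(\theta)$, so that $\theta_k=\bar x+\gamma_k\xi_k$. Since $\bar x=\E[\theta_k|\F_{k-1}]$, we have $\|\bar x\|_8\lesssim\sqrt{\gamma_k}$ and $|\E\bar x|\lesssim\gamma_k$. In particular,
\[
\E[S(\theta)\otimes\bar x]=S^\star\otimes\E\bar x+O(\gamma_k)=O(\gamma_k).
\]
Expanding the tensor powers of $\bar x+\gamma_k\xi_k$ and using $\HM$, we obtain
\[
|\E[\xi_k\otimes\theta_k]|\lesssim\gamma_k,\qquad|\E[\xi_k\otimes\theta_k^{\otimes2}]|+|\E[\xi_k\otimes\theta_k^{\otimes3}]|\lesssim\gamma_k^2.
\]
The same expansion and \eqref{eq:taylor} give, with errors measured in $L^{4/3}$,
\begin{align*}
\E[\theta_k|\F_{k-1}]&=x+O(\gamma_k^2),\\
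\E[\theta_k^{\otimes3}|\F_{k-1}]&=x^{\otimes3}+\gamma_k^2L_1(\theta)+O(\gamma_k^3),\\
\E[\theta_k^{\otimes2}|\F_{k-1}]&=x^{\otimes2}+\gamma_kL_2(\theta^{\otimes3})+\gamma_k^2\big(S^\star+DS(0)\theta\big)+O(\gamma_k^3).
\end{align*}
Here $L_1$ and $L_2$ are fixed linear maps: $L_1(\theta)$ is three times the symmetrization of $\theta\otimes S^\star$, and $L_2(\theta^{\otimes3})=-\theta\otimes q_2(\theta)-q_2(\theta)\otimes\theta$.

We multiply by $N_{k-1}$ and take expectations. The constant $S^\star$ disappears because $\E N_{k-1}=0$. With $\mathcal P_k^{(r)}=I\otimes(I-\gamma_kH)^{\otimes r}$, we get
\begin{align*}
c_k^{(1)}&=\mathcal P_k^{(1)}c_{k-1}^{(1)}+O\big(\gamma_k+\sqrt k\gamma_k^2\big),\\
c_k^{(3)}&=\mathcal P_k^{(3)}c_{k-1}^{(3)}+O\big(\gamma_k^2|c_{k-1}^{(1)}|+\gamma_k^2+\sqrt k\gamma_k^3\big),\\
c_k^{(2)}&=\mathcal P_k^{(2)}c_{k-1}^{(2)}+O\big(\gamma_k|c_{k-1}^{(3)}|+\gamma_k^2|c_{k-1}^{(1)}|+\gamma_k^2+\sqrt k\gamma_k^3\big).
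\end{align*}
All three sequences start at $0$. We solve the recursions in this order, using \eqref{eq:kernel} and $\|P_{j,k}\|^r\lesssim\|P_{j,k}\|$. The first gives $|c_k^{(1)}|\lesssim1+\sqrt k\gamma_k$. The other two then give $|c_k^{(3)}|+|c_k^{(2)}|\lesssim\gamma_k+\sqrt k\gamma_k^2$.
\end{proof}

\begin{lemma}\label{lem:lln}
Under $\HS$, we have $\|D_n-\Gamma_nb\|_2\lesssim\sqrt{\Gamma_n}+\ell_n$.
\end{lemma}

\begin{proof}
Let $\Theta_k=\theta_k\theta_k^T$. Since $\|\nabla f(\theta_{k-1})\|_4\lesssim\sqrt{\gamma_k}$, Equation \eqref{eq:sgd} gives, with an error measured in $L^2$,
\[
\rho_k(\Theta_k-\Theta_{k-1})=-H\Theta_{k-1}-\Theta_{k-1}H+\gamma_kS^\star+\Xi_k+O(\gamma_k^{3/2}),
\]
where $\Xi_k=\theta_{k-1}\xi_k^T+\xi_k\theta_{k-1}^T+\gamma_k(\xi_k\xi_k^T-S(\theta_{k-1}))$. The $\Xi_k$ are martingale increments with $\|\Xi_k\|_2^2\lesssim\gamma_k$. The left-hand sides add up to $\rho_n\Theta_n-\Theta_0-\sum_k\dot\rho_k\Theta_{k-1}$, which is $O(\ell_n)$ in $L^2$. Inverting the map $A\mapsto HA+AH$, we deduce that
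\[
\Big\|\sum_{k=1}^n\Theta_{k-1}-\Gamma_nC^\star\Big\|_2\lesssim\sqrt{\Gamma_n}+\ell_n .
\]
By \eqref{eq:taylor} and Lemma \ref{lem:weights} $i)$, $D_n$ differs from $\sum_kH^{-1}q_2(\theta_{k-1})$ by $O(\ell_n)$ in $L^2$. Finally, $H^{-1}q_2(\theta)$ is a linear function of $\theta\theta^T$, and this function takes the value $b$ at $C^\star$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
We have $\E|N_n|^2=\sum_k\Tr(W_k^2\,\E S(\theta_{k-1}))$. By \eqref{eq:e},
\[
\E|N_n|^2=n\Tr(\Ss)+\En+O\Big(1+\sum_{k=0}^{n-1}\|\E S(\theta_k)-S^\star\|\Big).
\]
Each term of the last sum is $O(\sqrt{\gamma_k})$. Under $\HS$ it is $O(\gamma_k)$, by \eqref{eq:basic} and \eqref{eq:taylor}. Since $(N_k)$ is a martingale, we also have
\[
|\E\langle N_n,D_n\rangle|\lesssim\sum_{k=1}^{n-1}|\E[N_k\otimes\delta(\theta_k)]|.
\]
By \eqref{eq:dec} and \eqref{eq:basic}, $n^2\E|\htn|^2=\E|N_n|^2-2\E\langle N_n,D_n\rangle+O(\Gamma_n^2)$. So $i)$ follows from Lemma \ref{lem:lind}.

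For $ii)$, Lemma \ref{lem:lln} and \eqref{eq:dec} give \eqref{eq:Y1}. The identity
\[
\E|Y_n|^2=\E|N_n|^2-2\E\langle N_n,D_n\rangle+\E|Y_n-N_n|^2
\]
and Lemma \ref{lem:smooth} give \eqref{eq:Y2}. Lastly, $n^2\E|\htn|^2=\E|Y_n|^2-2\Gamma_n\langle b,\E Y_n\rangle+|b|^2\Gamma_n^2$, and $|\E Y_n|=o(\Gamma_n)$ by \eqref{eq:Y1}. This proves \eqref{eq:Y3}.
\end{proof}

\subsection{Proofs of the theorems}

It remains to evaluate $\En$. Write $\dot\rho=(\dot\rho_1,\dots,\dot\rho_n)$. For each eigenvalue $h$, Lemma \ref{lem:weights} $ii)$ states that
\begin{equation}\label{eq:energy}
|e|^2\lesssim\rho_n+|\dot\rho|^2\qquad\text{and}\qquad h|e|^2=\frac{\rho_n}2+\langle\dot\rho,e\rangle+o\big(\rho_n+|\dot\rho|^2\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Here $\rho_n=n^\beta/\gamma$, $|\dot\rho|^2=o(n^\beta)$ and $\Gamma_n\sim\gamma n^{1-\beta}/(1-\beta)$. By \eqref{eq:energy}, $|e|^2\sim\rho_n/(2h)$, so that
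\[
\En=\frac{\Tr(H^{-1}\Ss)}{2\gamma}\,n^\beta+o(n^\beta).
\]
Proposition \ref{prop:main} $i)$ then gives
\[
n^2|\Rn|\lesssim n^\beta+n^{2-2\beta}+n^{1-\beta/2}+n^{3/2-4\beta/3}.
\]
The last two exponents are at most $\max(\beta,2-2\beta)$, because
\[
1-\tfrac\beta2=\tfrac12\beta+\tfrac12(2-2\beta)\qquad\text{and}\qquad\tfrac32-\tfrac{4\beta}3<\tfrac14\beta+\tfrac34(2-2\beta).
\]
This proves $i)$. Statement $ii)$ follows from \eqref{eq:Y3}, since $\sum_{k\le n}k^{1/2-2\beta}=o(n^{2-2\beta})$.
\end{proof}

For the steps \eqref{eq:profile}, we deduce from \eqref{eq:Usize}, the Cauchy-Schwarz inequality and dominated convergence that
\begin{equation}\label{eq:Usums}
\rho_n\asymp n^{\beta/2},\qquad|\dot\rho|^2\le\bar n^{2\beta-1}\int_0^1\varphi'^2+O(1),\qquad\Gamma_n\sim n^{1-\beta}\int_0^1\frac1\varphi .
\end{equation}
Splitting the sum at $\bar n/2$, we also get
\begin{equation}\label{eq:Usums2}
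\sum_{k=1}^n\sqrt k\,\gamma_k^2\lesssim\sum_{k\le n}k^{1/2-2\beta}+\sqrt n\sum_{j\ge\sqrt n}j^{-2\beta}\lesssim n^{1-\beta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:U}]
$i)$ For $\beta=4/5$, the quantities $\En$, $\Gamma_n^2$ and $\sum\sqrt{\gamma_k}$ are all $O(n^{3/5})$. Moreover $\sum\sqrt k\gamma_k^{4/3}\lesssim\sqrt n$, because $4\beta/3>1$. We conclude by Proposition \ref{prop:main} $i)$.

\smallskip\noindent
$ii)$ By \eqref{eq:Y3}, \eqref{eq:Usums} and \eqref{eq:Usums2}, the limit follows once we show that $n^{-1/2}h^2|e|^2\to\int\varphi'^2$ for each eigenvalue $h$. Since $\rho_n=o(\sqrt n)$, Equation \eqref{eq:energy} gives $h|e|^2\le|\dot\rho||e|+o(\sqrt n)$. Hence the upper limit is at most $\int\varphi'^2$.

For the lower limit, fix $0<t_0<\dots<t_r<1$. Since $|e|^2=o(n)$, we can choose integers $k_i$ with $k_i/n\to t_i$ and $e_{k_i}\to0$. Then $hv_{k_i}=\rho_{k_i}(1+e_{k_i})\sim n^{3/4}\varphi(t_i)$. By \eqref{eq:e} and the Cauchy-Schwarz inequality,
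\[
\frac{h^2|e|^2}{\sqrt n}\ge\frac{h^2}{\sqrt n}\sum_{i=1}^r\frac{(v_{k_i}-v_{k_{i-1}})^2}{k_i-k_{i-1}}\longrightarrow\sum_{i=1}^r\frac{(\varphi(t_i)-\varphi(t_{i-1}))^2}{t_i-t_{i-1}}.
\]
The supremum of the last sum over all such partitions is $\int\varphi'^2$.

By Lemma \ref{lem:wirt}, $\inf J=\inf_{T>0}\big(4\pi^2\Tr(H^{-2}\Ss)T^{-2}+|b|^2T^2\big)=J^\star$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
Primes refer to the second algorithm. Since $\Gamma_n'=2\Gamma_n$, we have $n(2\htn-\htn')=2Y_n-Y_n'$. We use the identity
\[
|2Y_n-Y_n'|^2=2|Y_n|^2-|Y_n'|^2+2|Y_n-Y_n'|^2.
\]
For $\beta=2/3$, Equation \eqref{eq:Usize} gives $\ell_n\lesssim\log(n+1)$. By \eqref{eq:energy}, \eqref{eq:Usums} and \eqref{eq:Usums2}, the quantities $|e|^2$, $\Gamma_n$ and $\sum\sqrt k\gamma_k^2$ are $O(n^{1/3})$ for both algorithms. Thus \eqref{eq:Y2} shows that $\E|Y_n|^2$ and $\E|Y_n'|^2$ both equal $n\Tr(\Ss)+O(n^{1/3})$.

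The assumption on $\Lambda$ gives $\E|\xi_k-\xi_k'|^2\lesssim\E|\theta_{k-1}-\theta'_{k-1}|^2\lesssim\gamma_k$. Hence
\[
\E|N_n-N_n'|^2\lesssim\sum_{k=1}^n\big(\|W_k-H^{-1}\|^2+\|W_k'-H^{-1}\|^2+\gamma_k\big)\lesssim n^{1/3}.
\]
Together with \eqref{eq:Y1}, this yields $\E|Y_n-Y_n'|^2\lesssim n^{1/3}$. Dividing by $n^2$ ends the proof.
\end{proof}

\section{Lower bounds for arbitrary steps (Theorem \ref{thm:low})}\label{sec:low}

Write $\theta=(x,y)$ and take $\theta_0=(1,-1)$. In this section, $(\tilde\xi_k)$ and $(\xi_k)$ are independent standard real Gaussian variables. Let $\chi=\log\cosh$ and $\kappa=1/8$. The two problems are
\begin{align*}
\text{(A)}\qquad&f=\frac{x^2+y^2}2+\kappa\int_0^y\chi,&&\Delta M_k=(\tilde\xi_k,\xi_k),\\
\text{(B)}\qquad&f=\frac{x^2+y^2}2,&&\Delta M_k=\big(\tilde\xi_k,\sqrt{1+|x_{k-1}|}\,\xi_k\big).
\end{align*}
As in the scalar examples of \cite{BNS,ZX}, the nonlinear part of the gradient in (A) has a constant sign.

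Both problems satisfy $\HL$ with $H=S^\star=\Ss=I$, and condition $a)$ of Proposition \ref{prop:cons} for all $p$. Problem (A) is $\mathcal C^\infty$, with $|b|=\kappa/4$ and $\Tr(H^{-2}\Ss)=2$.

The steps are now arbitrary numbers in $[0,1/2]$. We use the scalars $v_k$, $w_k$, $e_k$ of \eqref{eq:e} with $h=1$, and set
\[
p_{j,k}=\prod_{i=j+1}^k(1-\gamma_i),\qquad B=v_0-1\ge0,\qquad\sigma_k^2=\sum_{j=1}^k\gamma_j^2p_{j,k}^2=\Var(x_k).
\]
We have $w_k\ge0$, and \eqref{eq:e} gives
\begin{equation}\label{eq:lin}
\sum_{k=1}^nw_k\le n,\quad v_k\le1+\sqrt{n-k}\,|e|,\quad
\E\Big(\sum_{k=1}^nx_k\Big)^2=B^2+n-2B+|e|^2\ge n+|e|^2-1 .
\end{equation}

The idea is as follows. If $\Rn$ is small, then $|e|$ is small, so most steps are large. Large steps keep the variance $\sigma_k^2$ large, and this in turn creates a bias.

\begin{lemma}\label{lem:floor}
Let $0\le i<k\le n$, $g>0$ and $\varepsilon\in(0,1)$. If $gv_j\le1-\varepsilon$ for all $i<j\le k$, then
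\[
\sigma_k^2\ge\frac g2\Big(1-e^{-g(k-i)+g|e|^2/\varepsilon^2}-\frac{2g|e|^2}{\varepsilon^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal J$ be the set of $j\in(i,k]$ such that $\gamma_j<g$. On $\mathcal J$ we have $w_j<1-\varepsilon$, so $\#\mathcal J\le|e|^2/\varepsilon^2$. Next, $\gamma_j^2\ge g\gamma_j-g^2\mathbf 1_{j\in\mathcal J}$ and $2\gamma_jp_{j,k}^2\ge p_{j,k}^2-p_{j-1,k}^2$. Summing over $j\in(i,k]$ gives $\sigma_k^2\ge\frac g2(1-p_{i,k}^2)-g^2\#\mathcal J$. Finally, $p_{i,k}^2\le p_{i,k}\le e^{-g(k-i-\#\mathcal J)}$.
\end{proof}

For problem (A), Equation \eqref{eq:duhamel} reads
\begin{equation}\label{eq:yr}
y_k=\sum_{j=1}^k\gamma_jp_{j,k}\xi_j-r_k,\qquad r_k=p_{0,k}+\kappa\sum_{j=1}^k\gamma_jp_{j,k}\chi(y_{j-1})\ge0.
\end{equation}
Put $m_k=\E r_k=-\E y_k$, $F=\sum_{k=1}^ny_k$ and $M=\sum_{k=1}^n\xi_k$. The bias is
\begin{equation}\label{eq:mu}
\mu:=-\E F=\sum_{k=1}^nm_k=B+\kappa\sum_{k=1}^nw_k\E\chi(y_{k-1}).
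\end{equation}
The next lemma shows that a smaller variance cannot compensate for this bias.

\begin{lemma}\label{lem:key}
For problem (A), there is a numerical constant $C$ such that
\[
n^2\Rn\ge|e|^2+\Var(F-M)+\mu^2-C(1+\mu).
\]
\end{lemma}

\begin{proof}
Let $u_k=\sum_j\partial y_k/\partial\xi_j$ and $\tau_k=\tanh y_k$. The derivatives $\partial y_k/\partial\xi_j$ are non-negative, $u_0=0$, and
\begin{equation}\label{eq:u}
u_k=\big(1-\gamma_k(1+\kappa\tau_{k-1})\big)u_{k-1}+\gamma_k\in[0,8/7].
\end{equation}
Set $z_k=1-u_k$. Gaussian integration by parts gives $\E[FM]=n-\sum_{k=1}^n\E z_k$.

Write $z$, $\tau$, $\gamma$ for $z_{k-1}$, $\tau_{k-1}$, $\gamma_k$. Then $z_k=(1-\gamma(1+\kappa\tau))z+\gamma\kappa\tau$. Since $\gamma\le1/2$, we have $(1-\gamma(1+\kappa\tau))^2\le(1-7\gamma/8)^2\le1-4\gamma/3$. Therefore
\begin{align*}
z_k&\le(1-\gamma)z+\gamma\kappa\tau+\gamma\kappa(z^2+\tau^2)/2,\\
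z_k^2&\le(1-4\gamma/3)z^2+\gamma\kappa(z^2+\tau^2)+\gamma^2\kappa^2\tau^2.
\end{align*}
Adding these inequalities yields
\[
z_k+z_k^2\le(1-\gamma)(z+z^2)+\gamma\kappa(\tau+2\tau^2).
\]
The function $(\tanh y+2\tanh^2y-y)/\chi(y)$ is bounded near $0$ and near $\pm\infty$, so it is at most some $C_0\ge2$. Since $\E y_{k-1}\le0$, we obtain
\[
\E[z_k+z_k^2]\le(1-\gamma_k)\E[z_{k-1}+z_{k-1}^2]+C_0\gamma_k\kappa\,\E\chi(y_{k-1}).
\]
On the other hand, $m_k=(1-\gamma_k)m_{k-1}+\gamma_k\kappa\E\chi(y_{k-1})$ and $m_0=z_0=1$. By induction, $\E[z_k+z_k^2]\le C_0m_k$. Hence $\E[FM]\ge n-C_0\mu$, and
\[
\E F^2=\mu^2+\Var(F-M)+2\E[FM]-n\ge n+\Var(F-M)+\mu^2-2C_0\mu.
\]
We conclude by adding the contribution \eqref{eq:lin} of the first coordinate.
\end{proof}

\begin{lemma}\label{lem:bias}
For problem (A), consider a sequence of horizons $n\to\infty$, each with its own steps, and positive numbers $g_n\to0$. Assume that $|e|^2=o(n)$ and $1+\mu=o(n\sqrt{g_n})$. Let $s:(0,1)\to[0,\infty]$ be measurable and such that $\liminf\sigma^2_{\lfloor nt\rfloor}/g_n\ge s(t)$ for every $t$. Then
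\[
\liminf\frac{\mu}{ng_n}\ge\frac\kappa2\int_0^1s .
\]
\end{lemma}

\begin{proof}
The assumptions imply that $w_{\lfloor nt\rfloor+1}\to1$ and $m_{\lfloor nt\rfloor}/\sqrt{g_n}\to0$ in $L^1(dt)$. Take a subsequence that realizes the lower limit and along which both convergences hold for almost every $t$.

Fix such a $t$ and a number $0<s'<s(t)$, and let $k=\lfloor nt\rfloor$. By \eqref{eq:yr}, for large $n$ we have $|y_k|/\sqrt{g_n}\ge\sqrt{s'}|G_n|-r_k/\sqrt{g_n}$, where $G_n$ is standard Gaussian and the last term tends to $0$ in probability. Now $\chi(y)$ increases with $|y|$ and $\chi(y)\sim y^2/2$ at $0$. The Fatou lemma thus gives $\liminf\E\chi(y_k)/g_n\ge s'/2$. Let $s'\uparrow s(t)$ and apply the Fatou lemma in $t$ to \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\underline{Proof of $i)$.} We may assume that $\limsup n^{4/3}\Rn<1$. By Lemma \ref{lem:key}, $\mu\lesssim n^{1/3}$. The same lemma shows that, for large $n$, the bound $|e|^2\le n^{2/3}$ holds at \emph{every} horizon up to $n$.

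Let $L=\lceil16n^{2/3}\rceil$ and $k+L\le n$. We apply \eqref{eq:lin} at the horizon $k+L$ and get
\[
(L+1)p_{k,k+L}\le\sum_{j=k}^{k+L}p_{k,j}\le1+L/4.
\]
Thus $p_{k,k+L}\le1/2$. At the horizon $n$, it follows that $v_k\le2L\le34n^{2/3}$ for all $k$.

We apply Lemma \ref{lem:floor} with $i=0$, $\varepsilon=1/2$ and $g=g_n=n^{-2/3}/100$. It gives $\liminf\sigma^2_{\lfloor nt\rfloor}/g_n\ge1/4$ for every $t\in(0,1)$. By Lemma \ref{lem:bias}, $\liminf n^{-1/3}\mu\ge\kappa/800$. Lemma \ref{lem:key} then proves $i)$ with $c=(\kappa/800)^2$.

\medskip\noindent
\underline{Proof of $ii)$.} The upper limit is at most $J^\star$, by Theorem \ref{thm:U} applied to the profiles of Lemma \ref{lem:wirt}. For the lower limit, consider a sequence of horizons and steps along which $n^{3/2}\Rn$ is bounded above. It suffices to find a subsequence along which $\liminf n^{3/2}\Rn\ge J^\star$.

\smallskip\noindent\textbf{Step 1: Limiting profile.}
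By Lemma \ref{lem:key}, $|e|^2\lesssim\sqrt n$ and $B\le\mu\lesssim n^{1/4}$. Let $\varphi_n$ be the piecewise affine function with $\varphi_n(k/n)=n^{-3/4}v_k$. Then $\int\varphi_n'^2=n^{-1/2}|e|^2$, and $\varphi_n(0)$ and $\varphi_n(1)$ tend to $0$. Along a subsequence, $\varphi_n$ converges uniformly and weakly in $H^1(0,1)$ to a non-negative $\varphi\in H_0^1(0,1)$. In particular,
\begin{equation}\label{eq:l1}
\liminf n^{-1/2}|e|^2\ge\int_0^1\varphi'^2 .
\end{equation}

\noindent\textbf{Step 2: Variance.}
Let $\zeta$ be a continuous function on $[0,1]$, and $G=n^{-1/2}\sum_k\zeta(k/n)\xi_k$. By \eqref{eq:dec},
\[
\E[G(F-M)]=n^{-1/2}\sum_k\zeta(k/n)e_k-\kappa\sum_kw_k\E[G\chi(y_{k-1})].
\]
The first term equals $n^{1/4}(\int\zeta\varphi'+o(1))$. For the second, we integrate by parts and use \eqref{eq:u} and $\tanh^2\le2\chi$. This gives $|\E[G\chi(y_k)]|\lesssim(\E\chi(y_k)/n)^{1/2}$. By the Cauchy-Schwarz inequality, \eqref{eq:lin} and \eqref{eq:mu}, the second term is then $O(\sqrt\mu)=o(n^{1/4})$.

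Now $\Var(F-M)\,\E G^2\ge(\E[G(F-M)])^2$ and $\E G^2\to\int\zeta^2$. Optimizing over $\zeta$, we obtain
\begin{equation}\label{eq:l2}
\liminf n^{-1/2}\Var(F-M)\ge\int_0^1\varphi'^2 .
\end{equation}

\noindent\textbf{Step 3: Bias.}
Fix $t\in(0,1)$ and $0<a<1/\varphi(t)$. There are $t'\in(0,t)$ and $\varepsilon>0$ such that, for large $n$, Lemma \ref{lem:floor} applies with $g=an^{-3/4}$, $i=\lfloor nt'\rfloor$ and $k=\lfloor nt\rfloor$. We have $g|e|^2\to0$ and $g(k-i)\to\infty$. Letting $a\uparrow1/\varphi(t)$, we deduce that $\liminf n^{3/4}\sigma^2_{\lfloor nt\rfloor}\ge1/(2\varphi(t))$. Lemma \ref{lem:bias} with $g_n=n^{-3/4}$ yields
\begin{equation}\label{eq:l3}
\liminf n^{-1/4}\mu\ge\frac\kappa4\int_0^1\frac1\varphi=|b|\int_0^1\frac1\varphi .
\end{equation}
In particular, the last integral is finite. We insert \eqref{eq:l1}, \eqref{eq:l2} and \eqref{eq:l3} in Lemma \ref{lem:key} and get $\liminf n^{3/2}\Rn\ge J(\varphi)$. By Lemma \ref{lem:wirt}, $J(\varphi)\ge J^\star$.

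\medskip\noindent
\underline{Proof of $iii)$.} For problem (B), Equations \eqref{eq:dec} and \eqref{eq:lin} give
\[
n^2\Rn\ge2|e|^2-2+\sum_{k=1}^nw_k^2\,\E|x_{k-1}|.
\]
Since $x_k$ is Gaussian, $\E|x_k|\ge\sqrt{2/\pi}\,\sigma_k$. Let $n$ be large. We may assume that $n^2\Rn\le n^{3/5}$. Then $|e|^2\le n^{3/5}$ and $v_k\le2n^{4/5}$. Lemma \ref{lem:floor} with $i=0$, $\varepsilon=1/2$ and $g=n^{-4/5}/4$ shows that $\sigma_{k-1}^2\ge g/4$ for all $k>n/2$. As $|e|^2=o(n)$, we have $\sum_{k>n/2}w_k^2\ge n/4$. Hence $n^2\Rn\gtrsim n^{3/5}$.
\end{proof}

\section{Consistency and the role of $\HM$ (Propositions \ref{prop:counter} and \ref{prop:cons})}\label{sec:cons}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
Let $\Psi(x)=|x|^p$ in case $a)$, and $\Psi(x)=|x|^pe^{|x|}$ in case $b)$. The second function is modeled on the Lyapunov function of \cite{GP17}. In both cases $\langle\nabla\Psi,\nabla f\rangle\ge m\Psi$. Write $x=\theta_{k-1}$ and $u=\theta_k-x$, and consider the remainder $\Psi(x+u)-\Psi(x)-\langle\nabla\Psi(x),u\rangle$.

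In case $a)$, the remainder is $O(|x|^{p-2}|u|^2+|u|^p)$. On the noise, we only use the bounds
\begin{equation}\label{eq:weakmom}
\E[|\xi_k|^2|\F_{k-1}]\lesssim1+|x|^2,\qquad\E[|\xi_k|^p|\F_{k-1}]\lesssim\gamma_k^{1-p/2}+|x|^p .
\end{equation}
In case $b)$, we have $|u|\lesssim\gamma_k$, and the remainder is $O(\gamma_k^2(|x|^{p-2}+\gamma_k^{p-2}+\Psi(x)))$. In both cases,
\[
\E[\Psi(\theta_k)|\F_{k-1}]\le(1-m\gamma_k+C\gamma_k^2)\Psi(x)+C\gamma_k^2|x|^{p-2}+C\gamma_k^{1+p/2}.
\]
By the Young inequality, $C\gamma_k^2|x|^{p-2}\le\frac m2\gamma_k\Psi(x)+C'\gamma_k^{1+p/2}$. So there is $k_0$, independent of $n$, such that $\E\Psi(\theta_k)\lesssim1$ for $k\le k_0$ and
\[
\E\Psi(\theta_k)\le(1-m\gamma_k/4)\,\E\Psi(\theta_{k-1})+C''\gamma_k^{1+p/2}\qquad\text{for }k>k_0.
\]
We iterate and apply \eqref{eq:kernel} with $m/4$ in place of $H$. This gives $\E\Psi(\theta_k)\lesssim\gamma_k^{p/2}$. Consistency and $\HM$ follow.
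\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
\textbf{Step 1: Construction.}
Take $\theta_0=0$ and $f'(\theta)=\theta-\psi(\theta)/2$, where $\psi(\theta)=\theta|\theta|/(1+|\theta|)$. Then $f''$ is Lipschitz with values in $[1/2,1]$, and $H=1$.

Let $M_k=\xi_1+\dots+\xi_k$, and let $\epsilon_k$ be the sign of $M_{k-1}$ (equal to $1$ if $M_{k-1}=0$). Given the past, choose $a_k\in[4\gamma_k^{-1/2},5\gamma_k^{-1/2}]$ and set
\[
\xi_k=\epsilon_ka_k\ \text{ with probability }\frac1{1+a_k^2},\qquad\xi_k=-\frac{\epsilon_k}{a_k}\ \text{ otherwise.}
\]
The conditional mean is $0$ and the conditional variance is $1$. Since $|\xi_k|\le5\gamma_k^{-1/2}$, the bounds \eqref{eq:weakmom} hold. By the previous proof, the algorithm is $(L^p,\sqrt{\gamma_n})$-consistent for all $p$.

The possible histories form a binary tree. We choose $a_k$ node by node, avoiding finitely many values each time, so that all the nodes of the tree carry different values of $\theta$. The conditional law of $\xi_k$ is then a function of $\theta_{k-1}$ alone. At the other points of $\R$, use a Rademacher law. We thus have a Robbins-Monro algorithm with $Z$ uniform on $[0,1]$ and $S\equiv1$.

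\smallskip\noindent\textbf{Step 2: Reduction to a covariance.}
As in the proof of Theorem \ref{thm:poly}, $|e|^2\sim n^\beta/2$. By \eqref{eq:dec} and \eqref{eq:e},
\[
n^2\Rn\ge|e|^2-C+\sum_{k=1}^nw_k\E[N_n\psi(\theta_{k-1})].
\]
We replace $N_n$ by $M_n$ and $w_k$ by $1$. By Lemma \ref{lem:weights} $i)$, the error is $O(|e|\Gamma_n+\sqrt n\,\ell_n)=o(n^{3/2-\beta})$. It therefore suffices to prove that, for large $k$,
\begin{equation}\label{eq:goal}
\E[M_k\psi(\theta_k)]\gtrsim\sqrt k\,\gamma_k .
\end{equation}
Indeed, this gives $n^2\Rn\gtrsim n^\beta+n^{3/2-\beta}$.

\smallskip\noindent\textbf{Step 3: Proof of \eqref{eq:goal}.}
Let $j=k-\lfloor k^{(1+\beta)/2}\rfloor$, so that $j\sim k$ and $P_{j,k}\to0$. Set
\[
X=\sum_{i=j+1}^k\gamma_iP_{i,k}\xi_i,\qquad M^*=\max_{j\le i\le k}|M_i-M_j|.
\]
By consistency and \eqref{eq:kernel}, $\theta_k-X=o(\sqrt{\gamma_k})$ in every $L^p$. Hence $\|\psi(\theta_k)-X|X|\|_2=o(\gamma_k)$. By the Doob inequality, $\|M^*\|_2=o(\sqrt k)$. It follows that
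\[
\E[M_k\psi(\theta_k)]=\E[M_jX|X|]+o(\sqrt k\gamma_k).
\]
If $|M_j|>M^*$, the signs $\epsilon_{j+1},\dots,\epsilon_k$ all equal the sign $\epsilon$ of $M_j$. Since $\sum_i\gamma_iP_{i,k}\le1$, we then have $\epsilon X\ge-\sqrt{\gamma_j}/4$, and so $\epsilon X|X|\ge X^2-\gamma_j/8$. In all cases, therefore,
\[
M_jX|X|\ge|M_j|(X^2-\gamma_j/8)-2M^*X^2.
\]
The last term has expectation $o(\sqrt k\gamma_k)$. Next, $\E[X^2|\F_j]=\sum_i\gamma_i^2P_{i,k}^2\ge\gamma_k(1-P_{j,k}^2)/2$. Finally, $\E M_j^2=j$, and the Rosenthal inequality gives $\E M_j^4\lesssim j^2+\sum_{i\le j}\gamma_i^{-1}\lesssim j^2$. By the H\"older inequality, $\E|M_j|\gtrsim\sqrt j$. This proves \eqref{eq:goal}.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:kernel}
The bounds \eqref{eq:kernel} hold for regular steps and any positive-definite matrix $H$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the smallest eigenvalue of $H$. We have $\gamma_i/\gamma_{i-1}=1-\gamma_i\dot\rho_i$. By \eqref{eq:reg}, there is $k_0$, independent of $n$, such that
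\[
\|I-\gamma_iH\|\,(\gamma_{i-1}/\gamma_i)^{\pm a}\le e^{-\lambda\gamma_i/2}\qquad\text{for }i>k_0.
\]
For $i\le k_0$, the left-hand side is bounded. Hence $\|P_{j,k}\|(\gamma_j/\gamma_k)^{\pm a}\lesssim e^{-\lambda(\Gamma_k-\Gamma_j)/2}$. It remains to note that $\sum_{j\le k}\gamma_je^{-\lambda(\Gamma_k-\Gamma_j)/2}$ and $\sum_{k\ge j}\gamma_ke^{-\lambda(\Gamma_k-\Gamma_j)/2}$ are bounded. They are Riemann sums of $e^{-\lambda t/2}$ with bounded mesh.
\end{proof}

\begin{lemma}\label{lem:weights}
For regular steps and any eigenvalue $h$ of $H$:
\begin{itemize}
\item[$i)$] $\sum_{k=1}^n\gamma_k|e_k|\lesssim\ell_n$;
\item[$ii)$] the estimates \eqref{eq:energy} hold.
\end{itemize}
\end{lemma}

\begin{proof}
Set $\omega_k=hv_k-\rho_k$. Then $\omega_n=h-\rho_n$, and $e_k=\gamma_k\omega_k$ for $k\ge1$. By \eqref{eq:kernel}, $\omega_0$ and the $e_k$ are bounded. By \eqref{eq:e},
\begin{equation}\label{eq:omega}
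he_k=\dot\rho_k+\omega_k-\omega_{k-1},\qquad\text{that is,}\qquad\omega_{k-1}=\dot\rho_k+(1-h\gamma_k)\omega_k .
\end{equation}

\noindent$i)$ Iterating, we get $|\omega_k|\le\sum_{j>k}\|P_{k,j-1}\||\dot\rho_j|+\|P_{k,n}\||\omega_n|$. Multiply by $\gamma_k^2$, sum over $k$ and use \eqref{eq:kernel}. This gives $\sum_k\gamma_k|e_k|\lesssim\sum_j\gamma_j|\dot\rho_j|+1\lesssim\ell_n$.

\smallskip\noindent$ii)$ Multiply the first form of \eqref{eq:omega} by $e_k$, and observe that
\[
2e_k(\omega_k-\omega_{k-1})=\gamma_k(\omega_k^2-\omega_{k-1}^2)+\gamma_k(he_k-\dot\rho_k)^2.
\]
A summation by parts yields
\[
2h|e|^2-2\langle\dot\rho,e\rangle=\gamma_n\omega_n^2-\gamma_1\omega_0^2+\sum_{k=1}^{n-1}(\gamma_k-\gamma_{k+1})\omega_k^2+\sum_{k=1}^n\gamma_k(he_k-\dot\rho_k)^2 .
\]
Here $\gamma_n\omega_n^2=\rho_n+O(1)$ and $|\gamma_k-\gamma_{k+1}|\omega_k^2\lesssim\eta_ke_k^2$. So the right-hand side equals
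\[
\rho_n+O\Big(1+\sum_{k=1}^n\eta_k(e_k^2+\dot\rho_k^2)\Big).
\]
The $e_k$ and $\dot\rho_k$ are bounded and $\eta_k\to0$. For every $\varepsilon>0$, the error term is thus at most $\varepsilon(|e|^2+|\dot\rho|^2)+C_\varepsilon$. A small fixed $\varepsilon$ gives the first estimate of \eqref{eq:energy}. The second follows because $\rho_n\to\infty$ and $\varepsilon$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:wirt}
If $\varphi\in H_0^1(0,1)$ is non-negative and $T=\int_0^11/\varphi$ is finite, then $\int_0^1\varphi'^2\ge4\pi^2/T^2$.

Conversely, for every $T>0$ there are $3/4$-profiles $(\varphi_K)_{K\ge4}$ such that $\int1/\varphi_K\to T$ and $\int\varphi_K'^2\to4\pi^2/T^2$ as $K\to\infty$. Their steps \eqref{eq:profile} are at most $1/2$ for large $n$.
\end{lemma}

\begin{proof}
By adding $\varepsilon t(1-t)$ and letting $\varepsilon\to0$, we may assume that $\varphi>0$ on $(0,1)$. Change the variable to $s=\int_0^t1/\varphi\in(0,T)$, and set $u(s)=\sqrt{\varphi(t)}$. Then $u$ vanishes at $0$ and $T$, and
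\[
\int_0^Tu^2\,ds=1,\qquad\int_0^Tu'^2\,ds=\frac14\int_0^1\varphi'^2\,dt.
\]
The first claim is now the Wirtinger inequality $\int u'^2\ge(\pi/T)^2\int u^2$.

Equality holds when $u$ is a sine arch. This corresponds to the rescaled cycloid
\[
t=\frac{\vartheta-\sin\vartheta}{2\pi},\qquad\varphi_\infty(t)=\frac{1-\cos\vartheta}T,\qquad0<\vartheta<2\pi,
\]
which is a $2/3$-profile. The function $\varphi_K=\min\{\varphi_\infty,K(t(1-t))^{3/4}\}$ is a $3/4$-profile. Where it differs from $\varphi_\infty$, we have $|\varphi_K'|\le\varphi_\infty/(t(1-t))\lesssim(t(1-t))^{-1/3}$, uniformly in $K$. Both limits follow by dominated convergence. Finally, $\rho_k\ge\min(c\,\bar n^{1/12},K/2)$ for some $c>0$, which gives the bound on the steps.
\end{proof}

\end{document}
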